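\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}
\newcommand{\bull}{\hfill $\Box$}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\parskip 6pt

\title{A short proof of the eigenfunction expansion and of asymptotic
completeness for the matrix Schr\"odinger operator on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We give a short proof of Weder's scattering theorem for the half-line matrix
Schr\"odinger operator with an integrable selfadjoint potential and an
arbitrary selfadjoint boundary condition. The theorem states that the
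generalized Fourier maps carry the absolutely continuous subspace isometrically
onto $L^2$, that there is no singular continuous spectrum, and that the wave
operators exist, are complete and obey the stationary formulae. We use the
regular solution only at real energies. Completeness follows from the unitarity
of the scattering matrix by one computation modulo compact operators. The proof
needs no limiting absorption principle, Stone's formula, Jost solutions or trace
class theory.

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{op}
Hu:=-u''+V(x)\,u,\qquad x\in(0,\infty),
\end{equation}
on functions with values in $\mathbf C^n$, subject to the boundary condition
\begin{equation}\label{bc}
-B^\dagger u(0)+A^\dagger u'(0)=0 .
\end{equation}
Here $\dagger$ stands for the adjoint, and $A,B$ are $n\times n$ matrices with
\begin{equation}\label{AB}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0 .
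\end{equation}
Every selfadjoint boundary condition has this form. Of the measurable
$n\times n$ matrix function $V$ we ask only that
\begin{equation}\label{V}
V(x)=V(x)^\dagger,\qquad \|V\|_1:=\int_0^\infty |V(x)|\,dx<\infty .
\end{equation}
Conditions \eqref{AB} and \eqref{V} are in force throughout. Such operators
model particles with internal degrees of freedom, as well as star-shaped quantum
graphs.

The main result of Weder \cite{We} is the eigenfunction expansion for $H$,
together with the existence, completeness and stationary representation of the
wave operators (Theorems 6.3 and 7.3 there). See also Chapter 4 of the monograph
\cite{AW}. The proof in \cite{We} diagonalizes the boundary condition,
establishes a limiting absorption principle by Fredholm theory, and applies
Stone's formula. A second Fredholm argument, in $L^1$, shows that the Fourier
maps are onto. Two pairs of wave operators are then computed and composed.

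Chapter 4 of Yafaev's book \cite{Ya} treats the scalar case by ordinary
differential equations. It obtains the expansion from the boundary values of the
Green function, which is built from Jost solutions at complex energies, and it
then identifies the wave operators by comparing wave packets. The paper
\cite{GMN} excludes singular continuous spectrum for integrable matrix
potentials on graphs through the boundary values of a Weyl function. Trace class
theory gives the existence and completeness of the wave operators, but by itself
it gives neither the expansion nor the absence of singular continuous spectrum.

We keep the comparison of wave packets from \cite{Ya}. We claim no novelty for
it, nor for the use of Plancherel's theorem on the remainder of a Volterra
equation. Our point is that the rest of the stationary machinery can be dropped.
On each compact interval of positive energies, the eigenfunction transform is a
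sum of two Fourier integrals and a compact operator (Lemma \ref{lemK}). This one
fact gives the wave operators and shows that the Fourier maps are onto. By the
computation \eqref{key}, it also shows that the orthogonal complement of the
range of the wave operators is spanned by eigenvectors.

The idea of deducing completeness from compactness is due to Enss \cite{En}; see
also \cite{Mo,Da}. Formulae for the wave operators modulo compact operators were
found by Kellendonk and Richard \cite{KR} and by Inoue \cite{In}. Closest to our
argument is Remark 4.3 of \cite{In}, which notes that such a formula makes the
wave operator Fredholm and so excludes singular continuous spectrum. That paper
treats the scalar Dirichlet problem with $|V(x)|\le C(1+x)^{-\rho}$, $\rho>2$.
It quotes the stationary formulae from \cite{Ya} and needs an analysis at zero
energy. Under \eqref{V} there may be infinitely many bound states, and the wave
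operators need not be Fredholm. Localizing in energy removes this obstacle and
reduces the proof of compactness to a few lines.

Section 2 fixes the notation. Section 3 introduces the physical solution and the
scattering matrix, Section 4 the Hamiltonian, and Section 5 the Fourier maps.
The main theorem, Theorem \ref{main}, is proved in Section 6. Together with
Corollary \ref{rel} it contains Theorems 6.3 and 7.1--7.3 of \cite{We}.
Section 7 recovers Theorem 8.1 of \cite{We} on the scattering operator.
Section 8, on which nothing else depends, checks that our Fourier maps agree
with those that \cite{We} defines through the resolvent. We do not revisit the
results of \cite{We} on the spectral shift function.

\section{Notations and definitions}

We write $|\cdot|$ for the norm of a vector or the operator norm of a matrix,
and $\langle\cdot,\cdot\rangle$ for the scalar product of $\mathbf C^n$, linear
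in its first argument. The spaces $L^p$ and the first Sobolev space
$\mathbf H_1$ consist of functions from $(0,\infty)$ to $\mathbf C^n$. The norm
of $L^2$ is $\|\cdot\|$, and $(u,v):=\int_0^\infty\langle u,v\rangle\,dx$
whenever the integral converges absolutely. Recall that
\begin{equation}\label{sob}
\|u\|_\infty^2\le 2\,\|u\|\,\|u'\|,\qquad u\in\mathbf H_1 .
\end{equation}
The letter $\Delta$ always denotes a compact interval in $(0,\infty)$, with
characteristic function $\chi_\Delta$. The functions in $L^2$ that vanish
outside some $\Delta$ form a dense subspace $L^2_c$. A function of $k$ and the
operator of multiplication by it share the same symbol. For bounded operators,
$X\sim Y$ means that $X-Y$ is compact.

The reference operator $H_0$ is $-d^2/dx^2$ with the Neumann condition. Thus
$H_0=F_0\,k^2F_0$, where $F_0=F_0^\dagger=F_0^{-1}$ is the cosine transform,
with kernel $\sqrt{2/\pi}\,\cos kx$. If $G$ is selfadjoint, $P_{\rm ac}(G)$ is
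the projector onto its absolutely continuous subspace
$\mathcal H_{\rm ac}(G)$. The wave operators
$$
W_\pm(H,G):=\text{s-}\!\!\lim_{t\to\pm\infty}e^{itH}e^{-itG}P_{\rm ac}(G)
$$
are called complete when their range is $\mathcal H_{\rm ac}(H)$.

\section{Preliminary results}

Condition \eqref{bc} is equivalent to
\begin{equation}\label{data}
u(0)=A\xi,\quad u'(0)=B\xi\qquad\text{for some }\xi\in\mathbf C^n .
\end{equation}
Indeed, by \eqref{AB} each of the two conditions defines an $n$-dimensional
subspace of $\mathbf C^{2n}$, and \eqref{data} implies \eqref{bc}.

For $k\in\mathbf R\setminus\{0\}$, the regular solution is the matrix solution of
$$
-\varphi''+V\varphi=k^2\varphi,\qquad \varphi(k,0)=A,\quad\varphi'(k,0)=B .
$$
It is even in $k$, and $\varphi,\varphi'$ are continuous in $(k,x)$. By
differentiation one checks that
\begin{equation}\label{vc}
e^{ikx}\big(\varphi'-ik\varphi\big)(k,x)
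=B-ikA+\int_0^x e^{iky}\,V(y)\,\varphi(k,y)\,dy .
\end{equation}

\begin{lemma}\label{lemS}
The functions $\varphi,\varphi'$ are bounded for $|k|\in\Delta$, $x\ge0$, and
$\varphi(k,\cdot)\xi\notin\mathbf H_1$ if $\xi\ne0$. The matrix
\begin{equation}\label{J}
J(k):=\lim_{x\to\infty}e^{ikx}\big(\varphi'-ik\varphi\big)(k,x)
\end{equation}
exists, and it is continuous and invertible on $\mathbf R\setminus\{0\}$. The
matrix $S(k):=-J(-k)J(k)^{-1}$ is unitary.
\end{lemma}

\pf Let $\xi\neq0$, $u:=\varphi(k,\cdot)\xi$ and $\rho:=|u'|^2+k^2|u|^2$. Then
$\rho(0)>0$ by \eqref{AB}, and
$|\rho'|=2|\re\langle Vu,u'\rangle|\le |V|\rho/|k|$. Hence
$$
e^{-\|V\|_1/|k|}\,\rho(0)\le\rho(x)\le e^{\|V\|_1/|k|}\,\rho(0).
$$
This proves the first sentence. By \eqref{vc} and dominated convergence, $J$
exists and is continuous. The current $\im\langle u',u\rangle$ is constant since
$V=V^\dagger$, and it vanishes at $x=0$ by \eqref{AB}. Therefore
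$|u'\pm iku|^2=\rho$, and
$$
|J(k)\xi|^2=|J(-k)\xi|^2=\lim_{x\to\infty}\rho(x)>0 .
$$
So $J(k)$ is invertible and $S(k)$ is unitary. \bull

These are the Jost matrix and the scattering matrix of \cite{We}, because
\eqref{J} is the value at $x=\infty$ of the Wronskian that defines $J$ there. As
in \cite{We}, the physical solution is
\begin{equation}\label{psi}
\psi(k,x):=-ik\,\varphi(k,x)\,J(k)^{-1}.
\end{equation}
The right-hand side of \eqref{vc} equals
$J(k)-\int_x^\infty e^{iky}V\varphi\,dy$. Writing this for $k$ and for $-k$ and
eliminating $\varphi'$, we obtain
\begin{equation}\label{volt}
\psi(k,x)=\frac12\,e^{-ikx}+\frac12\,e^{ikx}S(k)
+\int_x^\infty\frac{\sin k(y-x)}{k}\,V(y)\,\psi(k,y)\,dy .
\end{equation}

\section{The Hamiltonian}

We recall the usual construction of $H$. For $u,v\in\mathbf H_1$ with
$u(0)=A\xi$ and $v(0)=A\eta$ for some $\xi,\eta$, put
$$
q(u,v):=(u',v')+(Vu,v)+\langle B\xi,A\eta\rangle .
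$$
The last term equals $\langle A\xi,B\eta\rangle$, so it is symmetric and depends
only on $u(0),v(0)$. By \eqref{sob}, $q(u,u)+c\|u\|^2$ is equivalent to the
squared norm of $\mathbf H_1$ when $c$ is large. Thus $q$ is closed and bounded
below, and it defines a selfadjoint operator $H$ (\cite{Ka}, Chapter VI,
Theorems 2.1 and 2.6). Testing with $v\in C_0^\infty$ shows that $H$ acts by
\eqref{op}. When $-u''+Vu\in L^2$, an integration by parts gives
$q(u,v)=(-u''+Vu,v)+\langle B^\dagger u(0)-A^\dagger u'(0),\eta\rangle$. Hence
$$
D(H)=\{u\in\mathbf H_1:\ -u''+Vu\in L^2\ \text{and \eqref{bc} holds}\},
$$
and $H$ is the operator $H_{A,B}$ of \cite{We}.

\begin{lemma}\label{lemf}
If $f$ is continuous on $\mathbf R$ with compact support, then $f(H)\sim f(H_0)$.
\end{lemma}

\pf Take $c\ge1$ as above, with $H+c\ge1$. The operators $R:=(H+c)^{-1}$ and
$R_0:=(H_0+c)^{-1}$ are bounded from $L^2$ to $\mathbf H_1$. Let $u=Rh$ and
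$v=R_0g$. Integration by parts gives
$$
\big(h,(R_0-R)g\big)=(h,v)-(u,g)=\langle u'(0),v(0)\rangle+(Vu,v).
$$
Here $\|u\|_\infty\le C\|h\|$. Since $u''=(V+c)u-h$, also
$|u'(0)|\le\int_0^1(|u'|+|u''|)\,dx\le C\|h\|$. Thus
$$
\|(R_0-R)g\|\le C\,|v(0)|+C\int_0^\infty|V|\,|v|\,dx .
$$
If $g_j\to0$ weakly in $L^2$, then $R_0g_j\to0$ weakly in $\mathbf H_1$, hence
pointwise and boundedly, and the right-hand side tends to zero. So $R\sim R_0$.
By polynomial approximation, $\phi(R)\sim\phi(R_0)$ for every continuous $\phi$
on $[0,1]$. Take $\phi(s)=f(s^{-1}-c)$, with $\phi(0)=0$. \bull

\section{The generalized Fourier maps}

\subsection{The free waves}

We split the cosine transform as $F_0=T_++T_-$, where
$$
(T_\pm g)(x):=\frac1{\sqrt{2\pi}}\int_0^\infty e^{\pm ikx}g(k)\,dk,\qquad x>0 .
$$
By Plancherel's theorem, $\|T_\pm\|\le1$ on $L^2$. The next two facts are
classical; the second is the compactness of a Hankel operator with continuous
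symbol.

\begin{lemma}\label{lemT}
{\rm(a)} For $g\in L^2$, $\|T_\mp e^{-itk^2}g\|\to0$ as $t\to\pm\infty$.

\noindent{\rm(b)} If $m$ is a continuous matrix function with compact support in
$(0,\infty)$, then $T_\pm\,m\,T_\mp^\dagger\sim0$.
\end{lemma}

\pf By approximation we may assume that $g$ and $m$ are smooth, with compact
support in $(0,\infty)$. In (a), for $\pm t>0$, the phase $\mp kx-tk^2$ has
$k$-derivative $\mp(x+2k|t|)$. One integration by parts bounds the function by
$C(x+|t|)^{-1}$, whose norm is $C|t|^{-1/2}$. In (b), the kernel
$\frac1{2\pi}\int e^{\pm ik(x+y)}m(k)\,dk$ is $O((1+x+y)^{-2})$, so the operator
is Hilbert--Schmidt. \bull

\subsection{The case of integrable potential}

For $k>0$ set $\psi^\pm(k,x):=\psi(\mp k,x)$, and define
\begin{align}
(F^\pm h)(k)&:=\sqrt{\frac2\pi}\int_0^\infty\psi^\pm(k,x)^\dagger\,h(x)\,dx,
&&h\in L^1\cap L^2,\label{F}\\
(U_\pm g)(x)&:=\sqrt{\frac2\pi}\int_0^\infty\psi^\pm(k,x)\,g(k)\,dk,
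&&g\in L^2_c.\label{U}
\end{align}
The $F^\pm$ are the generalized Fourier maps. By Lemma \ref{lemS}, $\psi^\pm$
and its $x$-derivative are bounded on $\Delta\times[0,\infty)$, so Fubini's
theorem gives
\begin{equation}\label{dual}
(F^\pm h,g)=(h,U_\pm g).
\end{equation}
Inserting \eqref{volt} into \eqref{U}, we find on $L^2_c$
\begin{equation}\label{dec}
U_\pm=T_\pm+T_\mp\,S(\mp k)+K_\pm,\qquad
(K_\pm g)(x)=\int_0^\infty (K_\pm^y g)(x)\,dy,
\end{equation}
where $(K_\pm^yg)(x):=0$ for $x\ge y$, and
\begin{equation}\label{Ky}
(K_\pm^yg)(x):=\sqrt{\frac2\pi}\int_0^\infty\sin\big(k(y-x)\big)\,
\frac{V(y)\,\psi^\pm(k,y)\,g(k)}{k}\,dk,\qquad 0<x<y .
\end{equation}

\begin{lemma}\label{lemK}
For every $\Delta$, the operators $K_\pm\chi_\Delta$ are compact on $L^2$.
\end{lemma}

\pf Fix $y$. The kernel of $K_\pm^y\chi_\Delta$ is bounded and supported in
$[0,y]\times\Delta$, so this operator is compact. Moreover, \eqref{Ky} is a sine
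transform evaluated at $y-x$, and the sine transform is unitary. Hence
$\|K_\pm^y\chi_\Delta\|\le C_\Delta|V(y)|$. By Minkowski's inequality,
$$
\|K_\pm\chi_\Delta\, g\|\le\int_0^\infty\|K_\pm^y\chi_\Delta\, g\|\,dy
\le C_\Delta\|V\|_1\|g\| .
$$
Along a sequence $g_j$ that tends weakly to zero, the integral tends to zero by
dominated convergence. \bull

In particular, $U_\pm\chi_\Delta$ is bounded on $L^2$.

\begin{lemma}\label{lemI}
For $g\in L^2_c$ and $t\in\mathbf R$, we have
$e^{-itH}U_\pm g=U_\pm e^{-itk^2}g$.
\end{lemma}

\pf The function $u:=U_\pm g$ lies in $L^2$. By \eqref{U}, $u$ and $u'$ are
bounded, $u$ satisfies \eqref{bc}, and $-u''+Vu=U_\pm k^2g\in L^2$. Let
$v\in D(H)$. The Wronskian $\langle u,v'\rangle-\langle u',v\rangle$ vanishes at
$x=0$ by \eqref{data} and \eqref{AB}. It is square integrable, so it tends to
zero along some sequence $x_j\to\infty$. Green's formula on $(0,x_j)$ therefore
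gives $(u,Hv)=(U_\pm k^2g,v)$. As $H$ is selfadjoint, $u\in D(H)$ and
$HU_\pm g=U_\pm k^2g$. This holds for every $g\in L^2_c$, so
$e^{itH}U_\pm e^{-itk^2}g$ has zero derivative in $t$. \bull

\section{The wave operators}

\begin{theorem}\label{main}
Let \eqref{AB} and \eqref{V} hold.

\noindent{\rm(a)} The operator $H$ has no singular continuous spectrum and no
positive eigenvalues, and its absolutely continuous spectrum is $[0,\infty)$.
Every negative point of its spectrum is an isolated eigenvalue of multiplicity
at most $n$, and zero is the only possible accumulation point of these
eigenvalues.

\noindent{\rm(b)} The maps $F^\pm$ extend to partial isometries with initial
space $\mathcal H_{\rm ac}(H)$ and final space $L^2$. Their adjoints are the
extensions by continuity of \eqref{U}, and $F^\pm H(F^\pm)^\dagger=k^2$.

\noindent{\rm(c)} The wave operators $W_\pm(H,H_0)$ exist, are isometric and
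complete, and
\begin{equation}\label{stat}
W_\pm(H,H_0)=(F^\pm)^\dagger F_0 .
\end{equation}
\end{theorem}

\pf {\it Existence.} Let $g\in L^2_c$. By Lemma \ref{lemI} and \eqref{dec},
\begin{align*}
\big\|e^{itH}e^{-itH_0}F_0g-U_\pm g\big\|
&=\big\|(F_0-U_\pm)e^{-itk^2}g\big\|\\
&\le\big\|T_\mp e^{-itk^2}(I-S(\mp k))g\big\|+\big\|K_\pm e^{-itk^2}g\big\| .
\end{align*}
As $t\to\pm\infty$, the first term tends to zero by Lemma \ref{lemT}(a). So does
the second, by Lemma \ref{lemK}, since $e^{-itk^2}g\to0$ weakly by the
Riemann--Lebesgue lemma. By density the wave operators exist, and $U_\pm$
extends to the isometry $W_\pm(H,H_0)F_0$. By \eqref{dual}, $F^\pm$ extends to
$U_\pm^\dagger$. This proves \eqref{stat}. It also shows that $F^\pm$ is a
partial isometry from $\operatorname{Ran}U_\pm$ onto $L^2$.

By Lemma \ref{lemI}, $\operatorname{Ran}U_\pm$ reduces $H$, and
$U_\pm^\dagger HU_\pm=k^2$. So the part of $H$ in this subspace is absolutely
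continuous, with spectrum $[0,\infty)$. Let $H_\perp$ be the part of $H$ in the
orthogonal complement.

{\it Completeness.} Let $f$ be a continuous scalar function with compact support
in $\mathbf R\setminus\{0\}$. For $k>0$, the function $m(k):=f(k^2)$ vanishes
outside some $\Delta$. Writing $S$ for $S(\mp k)$, we have
\begin{equation}\label{key}
\begin{aligned}
f(H)\,U_\pm U_\pm^\dagger=U_\pm\,m\,U_\pm^\dagger
&\sim(T_\pm+T_\mp S)\,m\,(T_\pm+T_\mp S)^\dagger\\
&\sim(T_\pm+T_\mp)\,m\,(T_\pm+T_\mp)^\dagger=f(H_0)\sim f(H).
\end{aligned}
\end{equation}
The first $\sim$ is Lemma \ref{lemK}, since $m=\chi_\Delta m\chi_\Delta$. In the
second, the cross terms on both sides are compact by Lemma \ref{lemT}(b), and
the other terms agree because $SmS^\dagger=m$. The third is Lemma \ref{lemf}.

Thus $f(H)(I-U_\pm U_\pm^\dagger)$ is compact, that is, $f(H_\perp)$ is compact.
Choosing $f=1$ on a given compact subset of $\mathbf R\setminus\{0\}$, we see
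that the spectral projector of $H_\perp$ for that set has finite rank. So the
spectrum of $H_\perp$ is discrete away from zero, and $H_\perp$ has an
orthonormal basis of eigenvectors. It follows that
$\operatorname{Ran}U_\pm=\mathcal H_{\rm ac}(H)$, that $H$ has no singular
continuous spectrum, and that its negative spectrum is discrete.

Finally, an eigenfunction with a given eigenvalue is determined by the vector
$\xi$ in \eqref{data}, so multiplicities are at most $n$. For an eigenvalue
$k^2>0$ the eigenfunction would be $\varphi(k,\cdot)\xi$, which Lemma \ref{lemS}
excludes. \bull

Let $H_{0,A,B}$, $\psi^\pm_{0,A,B}$ and $F^\pm_{0,A,B}$ denote $H$, $\psi^\pm$
and $F^\pm$ for $V=0$ and the same matrices $A,B$.

\begin{corollary}\label{rel}
The relative wave operators exist and are complete, and
$$
W_\pm(H,H_{0,A,B})=(F^\pm)^\dagger F^\pm_{0,A,B}.
$$
\end{corollary}

\pf Let $h\in\mathcal H_{\rm ac}(H_{0,A,B})$ and $g:=F^\pm_{0,A,B}h$. Theorem
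\ref{main} for $V=0$ gives $e^{-itH_{0,A,B}}h-e^{-itH_0}F_0g\to0$ as
$t\to\pm\infty$. Applying $e^{itH}$ and \eqref{stat}, we get
$e^{itH}e^{-itH_{0,A,B}}h\to(F^\pm)^\dagger g$. As $h$ varies, $g$ runs over
$L^2$, so the range is $\mathcal H_{\rm ac}(H)$. \bull

\section{The scattering operator and the scattering matrix}

\begin{theorem}
The scattering operator $\mathcal S:=W_+(H,H_0)^\dagger\,W_-(H,H_0)$ satisfies
$F_0\,\mathcal S\,F_0=S(k)$.
\end{theorem}

\pf By \eqref{psi} and the evenness of $\varphi$, we have
$\psi(k,x)=\psi(-k,x)S(k)$. Hence $U_-=U_+S(k)$, and \eqref{stat} gives
$F_0\,\mathcal S\,F_0=U_+^\dagger U_-=S(k)$. \bull

\section{The resolvent}

In \cite{We} the Fourier maps are first defined, with $R(z):=(H-z)^{-1}$, by
\begin{equation}\label{Fw}
(F^\pm h)(k)=\sqrt{\frac2\pi}\int_0^\infty\psi^\pm_{0,A,B}(k,x)^\dagger\,
\big(h-VR(k^2\pm i0)h\big)(x)\,dx,
\end{equation}
and Lemma 6.4 there brings them to the form \eqref{F}. So as not to rely on that
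lemma, we show directly that the boundary values exist and that \eqref{F} and
\eqref{Fw} agree.

\begin{prop}\label{lap}
For nonreal $z$, $R(z)$ extends from $L^1\cap L^2$ to a bounded operator from
$L^1$ to $L^\infty$. Let $k>0$ and $h\in L^1$. As $\varepsilon\downarrow0$, the
function $R(k^2\pm i\varepsilon)h$ and its derivative converge boundedly, and
uniformly on bounded sets. The limit $R(k^2\pm i0)h$ is the only function $u$
that satisfies \eqref{bc} and
\begin{equation}\label{rad}
-u''+Vu=k^2u+h,\qquad \lim_{x\to\infty}(u'\mp iku)=0 .
\end{equation}
With this limit, the maps \eqref{F} satisfy \eqref{Fw}.
\end{prop}

\pf Write $z=\zeta^2$ with $\zeta=\alpha+i\beta$, $\alpha\ne0$, $\beta>0$. Let
$h\in L^1\cap L^2$, $u:=R(z)h$ and $w:=u'-i\zeta u\in L^2$. Integrating
$(e^{i\zeta x}w)'=e^{i\zeta x}(Vu-h)$ from $x$ to $\infty$, we get
\begin{equation}\label{w}
|w(x)|\le\int_x^\infty\big(|V|\,|u|+|h|\big)\,dy .
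\end{equation}
The current $\im\langle u',u\rangle$ vanishes at the origin, so at the point $x$
$$
\alpha|u|^2+\im\langle w,u\rangle=\im\langle u',u\rangle
=-\int_0^x\big(2\alpha\beta|u|^2+\im\langle h,u\rangle\big)\,dy .
$$
Put $M:=\|u\|_\infty<\infty$ and $p:=\|h\|_1/|\alpha|$. Dividing by $\alpha$
gives $|u|^2\le pM+|w||u|/|\alpha|$, whence $|u|\le\sqrt{pM}+|w|/|\alpha|$. By
\eqref{w} and Gronwall's inequality,
$M\le(\sqrt{pM}+p)\,e^{\|V\|_1/|\alpha|}$. Therefore
\begin{equation}\label{bound}
\|u\|_\infty\le\frac4{|\alpha|}\,e^{2\|V\|_1/|\alpha|}\,\|h\|_1,\qquad
\|u'\|_\infty\le(|\zeta|+\|V\|_1)\,\|u\|_\infty+\|h\|_1 .
\end{equation}
So $R(z)$ extends to $L^1$. The differential equation, \eqref{bc}, \eqref{w} and
\eqref{bound} persist for the extension.

Now let $z=k^2\pm i\varepsilon$, so that $\zeta\to\pm k$. By \eqref{bound},
every sequence $\varepsilon_j\downarrow0$ has a subsequence along which
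$(u(0),u'(0))$ converges. By continuous dependence on the initial data and on
$z$, the functions $u,u'$ then converge uniformly on bounded sets. The limit
satisfies \eqref{bc} and, by \eqref{w} and \eqref{bound}, also \eqref{rad}. Two
such functions differ by some $\varphi(k,\cdot)\xi$ with $J(\pm k)\xi=0$, so
they coincide by Lemma \ref{lemS}. This proves the uniqueness, and with it the
convergence.

By \eqref{J} and \eqref{psi}, $e^{ikx}(\psi'-ik\psi)\to-ikI$ as $x\to\infty$,
for every real $k\neq0$ and every potential. Hence
$d:=\psi^\pm-\psi^\pm_{0,A,B}$ satisfies $d'\pm ikd\to0$. It also satisfies
\eqref{bc} and $-d''+Vd=k^2d-V\psi^\pm_{0,A,B}$. By uniqueness,
$$
\psi^\pm=\psi^\pm_{0,A,B}-R(k^2\mp i0)\,V\psi^\pm_{0,A,B}.
$$
The identity $(h,R(\bar z)g)=(R(z)h,g)$ extends to $g,h\in L^1$ and, by
dominated convergence, to the boundary values. Inserting the last display into
\eqref{F} therefore gives \eqref{Fw}. \bull

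\begin{remark}{\rm
The cited text of \cite{We} states its limiting absorption principle with
convergence in the Sobolev space $W_{2,\infty}$. That topology has to be
weakened, as in Proposition \ref{lap}, even for $H_0$. Indeed, $u''=-zu-h$ is
unbounded if $h$ is. Also, for $h\in C_0^\infty$ and nonreal $z$, the function
$(H_0-z)^{-1}h$ vanishes at infinity. Its boundary value at $k^2+i0$, however,
equals $ik^{-1}e^{ikx}\int_0^\infty\cos(ky)\,h(y)\,dy$ for large $x$, so the
convergence is in general not uniform. The statement of Theorem \ref{main} is
not affected.}
\end{remark}

\end{document}
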